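\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Extrapolation of compactness]{Off-diagonal and limited range extrapolation of compactness: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen and Lappas showed that an operator which is bounded on an off-diagonal or limited range scale of weighted Lebesgue spaces, and compact at one point of the scale, is compact on the whole scale. We give one short proof of both theorems, endpoints included. Apart from the extrapolation of boundedness, which is part of their setting, it quotes only the classical reverse H\"older inequality. The abstract interpolation theory of compact operators is replaced by truncation and dominated convergence, and the factorization of the weights takes a few lines.
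\end{abstract}

\maketitle

\section{Introduction}

A {\em weight} on $\R^d$ is an almost everywhere positive, locally integrable function. Three families of weights appear in this paper. They go back to Muckenhoupt \cite{Mu}, Muckenhoupt--Wheeden \cite{MW} and Gehring \cite{Ge}.

\begin{definition}
Write $\ave{w}_Q:=\abs{Q}^{-1}\int_Q w$. A weight $w$ belongs to the class on the left if the quantity next to it is bounded over all cubes $Q\subset\R^d$:
\begin{align*}
  &A_p: && \ave{w}_Q\ave{w^{-\frac{1}{p-1}}}_Q^{p-1}, && 1\leq p<\infty,\\
  &A_{p,q}: && \ave{w^q}_Q^{1/q}\ave{w^{-p'}}_Q^{1/p'}, && 1<p\leq q<\infty,\\
  &RH_r: && \ave{w^r}_Q^{1/r}\ave{w}_Q^{-1}, && 1\leq r\leq\infty.
\end{align*}
For $A_1$ the second factor is read as $\Norm{w^{-1}}{L^\infty(Q)}$, and for $RH_\infty$ the first factor is read as $\Norm{w}{L^\infty(Q)}$. Every weight is in $RH_1$.
\end{definition}

The space $L^p(w)$ carries the norm $(\int_{\R^d}\abs{f}^pw)^{1/p}$. Rubio de Francia \cite{RdF} discovered that boundedness on $L^p(w)$ for one $p$ and all $w\in A_p$ implies the same for every $p\in(1,\infty)$. His theorem has the following two extensions, which we quote in the form used in \cite{HL2}.

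\begin{theorem}[Harboure--Mac\'ias--Segovia \cite{HMS}]\label{thm:HMS}
Fix $1<p_1\leq q_1<\infty$. Assume that a linear operator $T$ maps $L^{p_1}(v^{p_1})$ boundedly into $L^{q_1}(v^{q_1})$ for {\bf every} $v\in A_{p_1,q_1}$. Then $T:L^p(w^p)\to L^q(w^q)$ is bounded whenever
\begin{equation*}
  1<p\leq q<\infty,\qquad \frac1p-\frac1q=\frac1{p_1}-\frac1{q_1},\qquad w\in A_{p,q}.
\end{equation*}
\end{theorem}

\begin{theorem}[Auscher--Martell \cite{AM}, Theorem 4.9]\label{thm:AM}
Fix $1\leq p_-<p_+\leq\infty$ and a finite $p_1\in[p_-,p_+]$. Assume that a linear operator $T$ is bounded on $L^{p_1}(v)$ for {\bf every} $v\in A_{p_1/p_-}\cap RH_{(p_+/p_1)'}$. Then $T$ is bounded on $L^p(w)$ whenever
\begin{equation*}
  p_-<p<p_+,\qquad w\in A_{p/p_-}\cap RH_{(p_+/p)'}.
\end{equation*}
\end{theorem}

(In such statements the operator norms are customarily controlled by the weight constants. We use only the conclusions, and no uniformity in them.)

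Our subject is the pair of main results of Hyt\"onen and Lappas \cite{HL2}:

\begin{theorem}[\cite{HL2}, Theorem 1.6]\label{thm:off}
Let $T$ be as in Theorem \ref{thm:HMS}. If $T:L^{p_1}(w_1^{p_1})\to L^{q_1}(w_1^{q_1})$ is compact for {\bf one} $w_1\in A_{p_1,q_1}$, then $T:L^p(w^p)\to L^q(w^q)$ is compact for all $p,q,w$ in the conclusion of that theorem.
\end{theorem}

\begin{theorem}[\cite{HL2}, Theorem 1.7 and Remark 1.8]\label{thm:lim}
Let $T$ be as in Theorem \ref{thm:AM}. If $T$ is compact on $L^{p_1}(w_1)$ for {\bf one} $w_1\in A_{p_1/p_-}\cap RH_{(p_+/p_1)'}$, then $T$ is compact on $L^p(w)$ for all $p,w$ in the conclusion of that theorem.
\end{theorem}

The proof in \cite{HL2} has two parts. First, the target space is placed between the space where compactness is known and a third space of the scale. This is done by a separate computation for each theorem, and the revised paper \cite{HL} treats $p_1=p_-$ and $p_1=p_+$ as two further cases. Second, the target space is identified as a complex interpolation space, and the Cwikel--Kalton theorem \cite{CwKa} on the interpolation of compact operators is applied.

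Later proofs, mostly of more general results, vary the tools. In place of \cite{CwKa} one can quote a theorem of Calder\'on \cite{Ca}, as noted in \cite{HL}, or of Cwikel \cite{Cw}, as Liu--Wu--Yang \cite{LWY} do in the diagonal case. Lorist--Nieraeth \cite{LN} unify Theorems \ref{thm:off} and \ref{thm:lim} by rescaling and Calder\'on--Lozanovskii products. Their treatment of the first part is short for $A_p$ weights, and for the second they quote Cobos--K\"uhn--Schonbek \cite{CKS}. See also Lappas--Oikari \cite{LO} for the first part. Cao--Olivo--Yabuta \cite{COY} derive the second part from a weighted Fr\'echet--Kolmogorov criterion and interpolation in mixed-norm spaces. Most recently, Mar\'in \cite{Ma} derives it from interpolation of boundedness and approximation by finite rank dyadic averages. He assumes that the maximal operator is bounded on the range spaces, which leaves out the case $p_1=1$ of Theorem \ref{thm:lim}.

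We keep the two-part plan of \cite{HL2} and prove both parts directly.

\begin{itemize}
\item The third weight is $w(w/w_1)^t$. Since $t$ is small, a crude bound for $w/w_1$ suffices, and the loss is absorbed by the self-improvement of $w$ alone. There are no H\"older exponents to balance and no rescaling. As $w_1$ need not self-improve, the endpoints are not special cases.
\item For compactness we cut a function into its large and small parts. Because $p\leq q$, this single splitting yields both almost everywhere convergence and uniform integrability of the images, and dominated convergence finishes the proof. We need no interpolation functor, complex analysis, duality, maximal function, approximating operators or Fr\'echet--Kolmogorov criterion.
\end{itemize}

The individual devices are classical, and what we offer is the short proof obtained by combining them. Perturbing a weight by a small power of another is familiar from commutator estimates \cite{CRW,BMMST}. The splitting in Lemma \ref{lem:split} is the computation behind the real-variable approach to the Stein--Weiss theorem \cite{SW}; see \cite[Sections 5.4--5.5]{BL}. Step 2 in the proof of Proposition \ref{prop:compact} follows an argument of Lions--Peetre \cite{LP}. Treating convergence in measure and uniform integrability separately is how Krasnosel'ski\u{\i}'s unweighted theorem \cite{Kr} is approached in \cite[Section 3]{KZPS}.

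In Section \ref{sec:main} we state two propositions and deduce Theorems \ref{thm:off} and \ref{thm:lim} from them. The propositions are proved in Section \ref{sec:prop}. Section \ref{sec:variant} shows that the same argument gives the remaining extrapolation theorem of \cite{HL2}, for $A_p^\zeta(\varphi)$ weights.

\subsection*{Notation} We write $A\lesssim B$ for $A\leq CB$, where $C$ depends only on the fixed exponents, weights and operator, and $A\approx B$ for $A\lesssim B\lesssim A$. As usual, $1/p+1/p'=1$ and $\one_E$ is the indicator of $E$. An operator acting on several spaces is understood to be one linear map on their sum.

\section{Two propositions and the proof of Theorems \ref{thm:off} and \ref{thm:lim}}\label{sec:main}

It is convenient to index averages by the reciprocal of the exponent. For a measurable $w:\R^d\to(0,\infty)$ and a cube $Q$, which we omit from the notation, put
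\begin{equation*}
  m_a(w):=\ave{w^{1/a}}_Q^{a}\quad(a>0),\qquad m_0(w):=\Norm{w}{L^\infty(Q)}.
\end{equation*}
For $a,b\geq0$, let
\begin{equation*}
  W(a,b):=\Big\{w:\ \sup_Q m_a(w)\,m_b(w^{-1})<\infty\Big\}.
\end{equation*}
Up to the indexing, these are the limited range classes used in \cite{LN}. H\"older's inequality reads $m_{a+t\alpha}(uv^t)\leq m_a(u)m_\alpha(v)^t$ for $t>0$. In particular $m_a$ decreases with $a$, so $W(a,b)$ increases with $a$ and $b$. Moreover,
\begin{equation}\label{eq:product}
  u\in W(a,b),\quad v\in W(\alpha,\beta)\quad\Longrightarrow\quad uv^t\in W(a+t\alpha,b+t\beta).
\end{equation}

By definition, $A_{p,q}=W(1/q,1/p')$. The other class is identified by a well-known observation (cf.\ \cite{JN}):

\begin{lemma}\label{lem:classes}
Let $1\leq p_-<p_+\leq\infty$, let $p\in[p_-,p_+]$ be finite, and put $a=\frac1p-\frac1{p_+}$ and $b=\frac1{p_-}-\frac1p$. Then $w^p\in A_{p/p_-}\cap RH_{(p_+/p)'}$ if and only if $w\in W(a,b)$.
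\end{lemma}

\begin{proof}
Either condition makes $m_{1/p}(w)$ finite, and then
\begin{equation*}
  m_a(w)\,m_b(w^{-1})=\frac{m_a(w)}{m_{1/p}(w)}\cdot\big(m_{1/p}(w)\,m_b(w^{-1})\big).
\end{equation*}
The two factors on the right are the $p$th roots of the quantities defining $w^p\in RH_{(p_+/p)'}$ and $w^p\in A_{p/p_-}$. Both are at least $1$ by H\"older's inequality, so their product is bounded if and only if each of them is.
\end{proof}

The first proposition supplies the third space, and the second transfers compactness. The statement of the second is a special case of \cite{CwKa}, but we prove it from scratch.

\begin{proposition}\label{prop:weight}
Let $w\in W(a,b)$ and $w_1\in W(a_1,b_1)$, where $a,b\in(0,1]$ and $a_1,b_1\in[0,1]$. Then there is $t>0$ such that the numbers
\begin{equation*}
  a_0:=a+t(a-a_1),\qquad b_0:=b+t(b-b_1)
\end{equation*}
are positive and $w_0:=w(w/w_1)^t\in W(a_0,b_0)$.
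\end{proposition}

\begin{proposition}\label{prop:compact}
For $j=0,1$, let $1\leq p_j\leq q_j<\infty$ and let $w_j:\R^d\to(0,\infty)$ be measurable. Let $\theta\in(0,1)$ and
\begin{equation}\label{eq:convex}
  \frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad
  \frac1q=\frac{1-\theta}{q_0}+\frac{\theta}{q_1},\qquad
  w=w_0^{1-\theta}w_1^\theta.
\end{equation}
Write
\begin{equation*}
  X_j=L^{p_j}(w_j^{p_j}),\quad Y_j=L^{q_j}(w_j^{q_j}),\quad X=L^p(w^p),\quad Y=L^q(w^q).
\end{equation*}
If a linear operator $T$ is bounded from $X_0$ to $Y_0$ and compact from $X_1$ to $Y_1$, then it is compact from $X$ to $Y$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:off} and \ref{thm:lim}]
In Theorem \ref{thm:lim}, put $q=p$ and $q_1=p_1$, and rename the two weights $w^p$ and $w_1^{p_1}$. In both theorems we then know that $T:L^{p_1}(w_1^{p_1})\to L^{q_1}(w_1^{q_1})$ is compact, and we want the same for $T:L^p(w^p)\to L^q(w^q)$.

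To each point $(\frac1p,\frac1q)$ of the line $\frac1p-\frac1q=\frac1{p_1}-\frac1{q_1}$, attach the pair
\begin{equation*}
  (a,b)=\Big(\frac1q,\ 1-\frac1p\Big)\qquad\text{or}\qquad
  (a,b)=\Big(\frac1p-\frac1{p_+},\ \frac1{p_-}-\frac1p\Big),
\end{equation*}
in the off-diagonal and the limited range case respectively. In view of Lemma \ref{lem:classes}, Theorems \ref{thm:HMS} and \ref{thm:AM} have the same conclusion: $T:L^p(w^p)\to L^q(w^q)$ is bounded whenever $a,b>0$ and $w\in W(a,b)$.

Fix such $p,q,w$. We have $w_1\in W(a_1,b_1)$, where $(a_1,b_1)\in[0,1]^2$ is attached to $(\frac1{p_1},\frac1{q_1})$. Take $t,a_0,b_0,w_0$ from Proposition \ref{prop:weight} and set
\begin{equation*}
  \Big(\frac1{p_0},\frac1{q_0}\Big):=(1+t)\Big(\frac1p,\frac1q\Big)-t\Big(\frac1{p_1},\frac1{q_1}\Big).
\end{equation*}
This point lies on the same line. The pair attached to it is $(a_0,b_0)$, because the correspondence is affine. Since $a_0,b_0>0$ and $w_0\in W(a_0,b_0)$, we have $1<p_0\leq q_0<\infty$, and $T:L^{p_0}(w_0^{p_0})\to L^{q_0}(w_0^{q_0})$ is bounded. Now \eqref{eq:convex} holds with $\theta=t/(1+t)$, and Proposition \ref{prop:compact} applies.
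\end{proof}

\section{The proofs of Propositions \ref{prop:weight} and \ref{prop:compact}}\label{sec:prop}

The only result quoted in this section is the reverse H\"older inequality:

\begin{theorem}[Coifman--Fefferman \cite{CF}]\label{thm:RHI}
If $v\in A_r$ with $1<r<\infty$, then $v\in RH_s$ for all $s>1$ sufficiently close to $1$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
The condition $w\in W(a,b)$ says that $w^{1/a}\in A_{1+b/a}$, and also that $w^{-1/b}\in A_{1+a/b}$. By Theorem \ref{thm:RHI}, there is $t>0$ with $3t<\min(a,b)$ such that $m_{a-3t}(w)\lesssim m_a(w)$ and $m_{b-3t}(w^{-1})\lesssim m_b(w^{-1})$. Thus
\begin{equation*}
  w\in W(a-3t,b-3t).
\end{equation*}
Both $w$ and $w_1^{-1}$ lie in $W(1,1)$, so $w/w_1\in W(2,2)$ by \eqref{eq:product}. A second use of \eqref{eq:product} gives
\begin{equation*}
  w(w/w_1)^t\in W(a-t,b-t).
\end{equation*}
This suffices, since $a_0\geq a-t>0$ and $b_0\geq b-t>0$.
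\end{proof}

For the rest of the section we use the notation of Proposition \ref{prop:compact}.

\begin{lemma}\label{lem:split}
If $\abs{f}\leq\abs{f_{0,k}}+\abs{f_{1,k}}$ for every $k\in\Z$, then
\begin{equation}\label{eq:split}
  \Norm{f}{X}^p\lesssim\sum_{j=0}^1\sum_{k\in\Z}\big(2^{(j-\theta)k}\Norm{f_{j,k}}{X_j}\big)^{p_j}.
\end{equation}
Conversely, every $f\in X$ has splittings $f=f_{0,k}+f_{1,k}$ for which the two sides are comparable. The same holds with $Y,Y_j,q,q_j$ in place of $X,X_j,p,p_j$.
\end{lemma}

\begin{proof}
Let $\mu_k:=\min_{j=0,1}(2^{(j-\theta)k}\abs{f}w_j)^{p_j}$. Fix a point where $f\neq0$. As functions of a real variable $k$, the two expressions in the minimum are a decreasing and an increasing exponential. They meet at some $k=\kappa$, and their common value $H$ satisfies
\begin{equation*}
  H^{\frac1p}=H^{\frac{1-\theta}{p_0}}H^{\frac{\theta}{p_1}}
  =\big(2^{-\theta\kappa}\abs{f}w_0\big)^{1-\theta}\big(2^{(1-\theta)\kappa}\abs{f}w_1\big)^{\theta}=\abs{f}w.
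\end{equation*}
Hence $\mu_k=(\abs{f}w)^p\min_j2^{(j-\theta)p_j(k-\kappa)}$. Summing two geometric series and integrating, we get
\begin{equation*}
  \Norm{f}{X}^p\approx\sum_{k\in\Z}\int_{\R^d}\mu_k.
\end{equation*}
At each point, $\abs{f}\leq2\abs{f_{j,k}}$ for at least one $j$, so
\begin{equation*}
  \mu_k\lesssim\sum_{j=0}^1\big(2^{(j-\theta)k}\abs{f_{j,k}}w_j\big)^{p_j}.
\end{equation*}
This proves \eqref{eq:split}. The last display becomes an equality if $f_{0,k}$ is the restriction of $f$ to the set where the minimum is attained at $j=0$, and $f_{1,k}=f-f_{0,k}$. This proves the converse. The proof for $Y$ is identical.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Let $B$ be the unit ball of $X$, and split each $f\in B$ as in the converse part of Lemma \ref{lem:split}. Since $p_j\leq q_j$, the $\ell^{q_j}$ norm is at most the $\ell^{p_j}$ norm, and so
\begin{equation}\label{eq:pieces}
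  \sum_{k\in\Z}\big(2^{(j-\theta)k}\Norm{f_{j,k}}{X_j}\big)^{q_j}\lesssim1,\qquad j=0,1,\quad f\in B.
\end{equation}

{\em Step 1: Uniform integrability.} Let $f\in B$, let $E\subset\R^d$ be measurable, and let $N\in\N$. Apply \eqref{eq:split} in $Y$ to the shifted splittings $\one_ETf=\one_ETf_{0,k-N}+\one_ETf_{1,k-N}$. By \eqref{eq:pieces},
\begin{equation*}
  \Norm{\one_ETf}{Y}^q\lesssim
  \big(2^{-\theta N}\Norm{T}{X_0\to Y_0}\big)^{q_0}
  +\big(2^{(1-\theta)N}\Norm{\one_ET}{X_1\to Y_1}\big)^{q_1},
\end{equation*}
uniformly in $f$, $E$ and $N$. Taking $E=\R^d$ shows that $T(B)\subset Y$.

Suppose that $\one_{E_n}\to0$ almost everywhere. Multiplication by $\one_{E_n}$ is a contraction of $Y_1$, and $\one_{E_n}g\to0$ for each $g\in Y_1$ by dominated convergence. The convergence is therefore uniform on compact subsets of $Y_1$, so $\Norm{\one_{E_n}T}{X_1\to Y_1}\to0$. Letting first $n\to\infty$ and then $N\to\infty$ above, we find that
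\begin{equation}\label{eq:UI}
  \one_{E_n}\to0\text{ a.e.}\quad\Longrightarrow\quad\sup_{f\in B}\Norm{\one_{E_n}Tf}{Y}\to0.
\end{equation}

{\em Step 2: Almost everywhere convergence.} Let $(f^i)_{i\in\N}$ be any sequence in $B$, and let $n\in\N$. The term $k=-n$ of \eqref{eq:pieces} shows that $\Norm{Tf^i_{0,-n}}{Y_0}\lesssim2^{-\theta n}$ for all $i$, and that $(f^i_{1,-n})_{i\in\N}$ is bounded in $X_1$. By compactness, there are indices $i\neq l$, depending on $n$, with $\Norm{Tf^i_{1,-n}-Tf^l_{1,-n}}{Y_1}\leq2^{-\theta n}$. For these indices put
\begin{equation*}
  h_n:=Tf^i-Tf^l,\qquad h_{j,n}:=Tf^i_{j,-n}-Tf^l_{j,-n}.
\end{equation*}
Then $h_n=h_{0,n}+h_{1,n}$ and $\Norm{h_{j,n}}{Y_j}\lesssim2^{-\theta n}$. So $\sum_n\abs{h_{j,n}}$ belongs to $Y_j$ for $j=0,1$, and hence $h_n\to0$ almost everywhere.

{\em Step 3: Conclusion.} Fix a strictly positive $g\in Y$, say $g(x)=e^{-\abs{x}}/w(x)$, and let $E_n:=\{\abs{h_n}>g\}$. By Step 2, $\one_{E_n}\to0$ almost everywhere. Dominated convergence and \eqref{eq:UI} give
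\begin{equation*}
  \Norm{h_n}{Y}\leq\Norm{\min(\abs{h_n},g)}{Y}+2\sup_{f\in B}\Norm{\one_{E_n}Tf}{Y}\to0.
\end{equation*}
Thus $\inf_{i\neq l}\Norm{Tf^i-Tf^l}{Y}=0$ for every sequence $(f^i)$ in $B$. This means that $T(B)$ is totally bounded in $Y$.
\end{proof}

The proofs of Theorems \ref{thm:off} and \ref{thm:lim} are now complete.

\section{$A_p^\zeta(\varphi)$ weights}\label{sec:variant}

Let $\varphi:[0,\infty)\to[1,\infty)$ be non-decreasing, and assume that for some $\omega>0$ we have $\varphi(\lambda s)\lesssim\lambda^\omega\varphi(s)$ for all $\lambda\geq1$ and $s\geq0$. For $1<p<\infty$ and $\zeta>0$, the class $A_p^\zeta(\varphi)$ consists of the weights with
\begin{equation*}
  \ave{w}_Q\ave{w^{-\frac1{p-1}}}_Q^{p-1}\lesssim\varphi(\abs{Q})^{\zeta p}
\end{equation*}
for all cubes $Q$. Put $A_p^\infty(\varphi):=\bigcup_{\zeta>0}A_p^\zeta(\varphi)$. As in \cite{HL2}, we use the reverse H\"older inequality of Wu--Wang \cite[Proposition 15]{WW}: for each $v\in A_p^\infty(\varphi)$ there are $s>1$ and $\eta>0$ such that
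\begin{equation}\label{eq:RHI2}
  \ave{v^s}_Q^{1/s}\lesssim\ave{v}_Q\,\varphi(\abs{Q})^\eta\qquad\text{for all cubes }Q.
\end{equation}

\begin{theorem}[\cite{HL2}, Theorem 6.4]
Assume that a linear operator $T$ is bounded on $L^p(w)$ for {\bf every} $p\in(1,\infty)$ and $w\in A_p^\infty(\varphi)$. If $T$ is compact on {\bf one} of these spaces, then it is compact on all of them.
\end{theorem}

\begin{proof}
Enlarge $W(a,b)$ by requiring only that $m_a(w)m_b(w^{-1})\lesssim\varphi(\abs{Q})^\zeta$ for some $\zeta>0$. Then $w^p\in A_p^\infty(\varphi)$ if and only if $w\in W(1/p,1/p')$. The enlarged classes still increase with $a$ and $b$ and satisfy \eqref{eq:product}. Hence the proof of Proposition \ref{prop:weight} applies to them with \eqref{eq:RHI2} in place of Theorem \ref{thm:RHI}, the extra powers of $\varphi(\abs{Q})$ being absorbed into $\zeta$.

Let $T$ be compact on $L^{p_1}(w_1^{p_1})$, and let $L^p(w^p)$ be another space of the scale. We obtain $t>0$ such that $\frac1{p_0}:=\frac{1+t}p-\frac t{p_1}\in(0,1)$ and $w_0:=w(w/w_1)^t$ satisfies $w_0^{p_0}\in A_{p_0}^\infty(\varphi)$. So $T$ is bounded on $L^{p_0}(w_0^{p_0})$. Proposition \ref{prop:compact} holds for arbitrary weights, and it applies with $q_j=p_j$ and $\theta=t/(1+t)$.
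\end{proof}

\end{document}
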